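\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathscr X}
\newcommand{\YY}{\mathscr Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of the Gidas--Spruck theorem for stable operators]
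{Failure of the Gidas--Spruck Theorem\\
for Semilinear Equations Driven by Stable L\'evy Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s\in(0,1)$. We prove that in every sufficiently large dimension $d$, and for every $p$ slightly below the Sobolev exponent $(d+2s)/(d-2s)$, there is a strictly $2s$-stable L\'evy operator $L$, with a smooth and strictly positive jump density, such that $-Lu=u^p$ has a positive entire solution. This solution decays like the Green function. Hence the subcritical Liouville theorem, which holds for the Laplacian and the fractional Laplacian, is false in the class of stable generators. The universal estimate near an isolated singularity and uniform a priori bounds for the Dirichlet problem fail as well. Our operators are non-symmetric. The construction passes through the limit $d\to\infty$, which leads to a logarithmic equation on the line, and exploits a zero of the Fourier transform of its solution.
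\end{abstract}

\maketitle

\section{Introduction}

Two exponents govern positive solutions of the Lane--Emden equation. The Serrin exponent decides whether an isolated singularity can carry a Dirac mass. The Sobolev exponent decides whether entire solutions exist, and through this whether solutions obey universal bounds. Dunst and Klimsiak \cite{DK} showed that the first exponent keeps its role for general stable generators, symmetric or not. We show that the second does not.

Let $s\in(0,1)$, $d>2s$ and $p>1$. We consider the equation
\begin{equation}\label{eq.main}
-Lu=u^p,\qquad u>0\quad\text{in }\R^d,
\end{equation}
where
\begin{equation}\label{eq.L}
Lu(X)=\mathfrak b\cdot\nabla u(X)+\int_{\R^d}\bigl(u(X+y)-u(X)-y\cdot\nabla u(X)\mathbf 1_{\{|y|<1\}}\bigr)\frac{k(y/|y|)}{|y|^{d+2s}}\,dy
\end{equation}
is strictly $2s$-stable, that is, the symbol $\psi$ of $-L$ is homogeneous of degree $2s$. We call $L$ \emph{regular} if $k$ is smooth and strictly positive on $\mathbb S^{d-1}$. A regular operator is translation and scale invariant, satisfies the maximum principle, and has a Green function comparable to $|X|^{2s-d}$. Throughout the paper
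\[
q:=\frac{d+2s}{d-2s}.
\]

\subsection{Main results}

We prove in Theorem~\ref{th.main} that for every $s\in(0,1)$, every $d\ge d_0(s)$ and every $p$ in a neighbourhood of $q$ there is a regular operator $L$ for which \eqref{eq.main} has a smooth solution satisfying
\[
u(X)\asymp(1+|X|)^{2s-d}.
\]
In particular, this happens for a whole interval of exponents $p<q$. The operator is close to the fractional Laplacian, in the sense that $|\psi(\zeta)/|\zeta|^{2s}-1|\le Cd^{s-1}$.

For the same subcritical exponents, the two classical consequences of the Liouville theorem also fail:
\begin{itemize}
\item positive solutions in a punctured ball do not satisfy $u(X)\le C|X|^{-2s/(p-1)}$ with $C$ independent of $u$ (Corollary~\ref{cor.sing});
\item positive solutions of the exterior Dirichlet problem in the unit ball are not bounded uniformly over a compact family of regular operators (Theorem~\ref{th.main}(ii)).
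\end{itemize}

The operator depends on $p$ and is not symmetric. Neither $d_0(s)$ nor the length of the interval is explicit. We do not decide whether the Liouville theorem holds for all symmetric stable operators, or for all stable operators in low dimensions.

\subsection{Novelty and main difficulties}

For the Laplacian, non-existence below the Sobolev exponent is due to Gidas and Spruck \cite{GS}. It yields a priori bounds \cite{GS2} and universal singularity estimates \cite{PQS}. For the fractional Laplacian, non-existence for $1<p<q$ follows from the Kelvin transform and moving planes, see \cite{CLL}, and the singularity estimate can be found in \cite{YZ}. The recent proofs of the Lane--Emden conjecture for systems \cite{OAI,MW} likewise concern the Newtonian and Riesz kernels.

Much less is known for other stable operators. Non-existence up to the Serrin exponent $d/(d-2s)$ was proved for even bounded $k$ by Birindelli, Du and Galise \cite{BDG}, and for the cylindrical operator by Du and Yang \cite{DY}, who point out that the Kelvin transform is no longer available. For symmetric operators there is a Pohozaev identity \cite{RSV}, which singles out the exponent $q$. The linear theory of non-symmetric operators is developed in \cite{DRSV}. We know of no earlier solution of \eqref{eq.main} with $p<q$ for any stable generator.

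The closest result is that of Garay and Novoa \cite{GN}, who obtained slightly subcritical solutions on the lattice $\mathbb Z^d$ by perturbing the Sobolev extremal. The lattice breaks the scale invariance, and this shifts the exponent at which the extremal persists. In our problem the scale invariance is exact, so a shift can only come from the antisymmetric part of $L$. This part enters at second order, through a quadratic form, and the difficulty is to make that form take both signs. We proceed in three stages.
\begin{enumerate}
\item[\rm(i)] \emph{A logarithmic limit.} We perturb $(-\Delta)^s$ by terms which distinguish one coordinate. As $d\to\infty$, the critical equation becomes $-v''+Mv=v+2v\log v$ on $\R$, with a nonlocal operator $M$. The obstruction to solvability that comes from dilations appears at the next order, as a number $\kappa$ in a linear equation for a corrector $z$.
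\item[\rm(ii)] \emph{A zero of the Fourier transform.} For a suitable small symmetric $M$, the function $v$ has a Gaussian core and an exponential tail. The nonlinearity acts sharply where the two meet, and this makes $\widehat v$ oscillate at high frequencies. We find $\xi_0$ with $\widehat v(\xi_0)=0\ne\widehat z(\xi_0)$.
\item[\rm(iii)] \emph{An indefinite form.} An odd multiplier concentrated near $\pm\xi_0$ has almost no effect on $v$, but it does act on $z$. It can therefore be used to give $\kappa$ either sign. A degree argument then produces solutions for all $p$ near $q$.
\end{enumerate}
The Lyapunov--Schmidt reduction combined with degree theory is a standard tool for critical equations \cite{AM}. The logarithmic equation and its Gaussian solution go back to \cite{BM}. It is also well known that the Sobolev inequality turns into the logarithmic one as $d\to\infty$. Our proof of a dimension-free spectral gap treats large and moderate values of a function separately, an idea taken from Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}; see \cite{CLT} for the fractional case. To our knowledge, (ii) and (iii) are new.

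\subsection{Organization of the paper}

Section~\ref{sec2} defines the operators and recalls facts about the Sobolev extremal. Sections~\ref{sec3} and \ref{sec4} are one-dimensional and carry out stages (ii) and (iii). In Section~\ref{sec5} we transfer their conclusions to large dimensions. The main theorem is proved in Section~\ref{sec6}. In the appendix we check that our operators generate stable processes.

\section{Preliminaries}\label{sec2}

We fix $s\in(0,1)$; all constants may depend on it. We write $(f,h)=\int fh$, $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $\check f(x)=f(-x)$ and $\jx=(1+x^2)^{1/2}$. We put
\[
\gamma(x):=e^{-x^2/2},\qquad F(v):=v+2v\log|v|,\qquad \Lambda:=x\partial_x+\tfrac12 .
\]
Thus $-\gamma''=F(\gamma)$, and $\Lambda$ is antisymmetric in $L^2(\R)$. We shall use the elementary bound
\begin{equation}\label{eq.log}
\int_0^1\log|1+\tau y|\,d\tau\ge-C\min\{1,|y|\},\qquad y\in\R .
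\end{equation}

\subsection{A family of stable generators}

Let $b\ge1$, let $P$ be a real odd polynomial, and let $|P|$ be the sum of the moduli of its coefficients. We denote by $B$ and $A_P$ the Fourier multipliers on $\R$ with symbols
\[
\Bigl(1+\frac{\xi^2}{b^2}\Bigr)^s\qquad\text{and}\qquad i\Bigl(1+\frac{\xi^2}{4b^2}\Bigr)^sP\Bigl(\frac{\xi}{\sqrt{4b^2+\xi^2}}\Bigr).
\]
Both are real operators, $B$ is symmetric and $A_P$ is antisymmetric. For $P_0(\omega):=2b\,\omega(1-\omega^2)$, the operator $A_0:=A_{P_0}$ has symbol $i\xi(1+\xi^2/4b^2)^{s-3/2}$. It is well known that
\begin{equation}\label{eq.B}
Bf(x)=f(x)+\frac12\int_\R\bigl(2f(x)-f(x+y)-f(x-y)\bigr)K(y)\,dy,\qquad K(y)=bK_1(by),
\end{equation}
where $K_1(y)=\frac{\sin\pi s}{\pi}\int_1^\infty(r^2-1)^se^{-r|y|}\,dr$. In particular, $K_1(y)\asymp|y|^{-1-2s}$ near $0$, and $K_1(y)\sim c_s|y|^{-1-s}e^{-|y|}$ at infinity.

We write points of $\R^d$ as $X=(X_1,X')$ and frequencies as $\zeta=(\zeta_1,\zeta')$, and we set
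\[
\ell:=\frac{d-2s}2,\qquad \ve:=\ell^{-1/2},\qquad\text{so that}\qquad q-1=2s\ve^2 .
\]
If $M$ is a linear combination of $B$ and $A_P$, with symbol $m$, then $\mathbf M$ denotes the multiplier on $\R^d$ with symbol $|\zeta'|^{2s}m\bigl(\zeta_1/(\ve|\zeta'|)\bigr)$. With $\tilde\zeta=(\zeta_1/(2\ve b),\zeta')$, the symbols of $\bB$ and $\bA_P$ are
\begin{equation}\label{eq.symb}
(4\tilde\zeta_1^2+|\zeta'|^2)^s\qquad\text{and}\qquad i|\tilde\zeta|^{2s}P(\tilde\zeta_1/|\tilde\zeta|).
\end{equation}
They are homogeneous of degree $2s$ and smooth away from $0$. The modulus of the second is at most $|P|$ times the first. For $\eta>0$ we define
\begin{equation}\label{eq.LP}
-L_P:=(-\Delta)^s+s\ve^2(\eta\bB+\bA_P).
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lm.levy}
For every $n$ there is $c_n>0$, independent of $d,b,\eta$, such that if $\deg P\le n$, $|P|\le c_n\eta$ and $d\ge2n$, then $L_P$ is a regular strictly $2s$-stable operator. Its Green function is comparable to $|X|^{2s-d}$.
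\end{lemma}

\subsection{The Sobolev extremal}

The function
\[
U(X):=c_*\Bigl(\frac2{1+|X|^2/\ell^2}\Bigr)^{\ell},\qquad c_*^{q-1}=\frac{\Gamma(\ell+2s)}{\ell^{2s}\Gamma(\ell)},
\]
solves $(-\Delta)^sU=U^q$, and $c_*=e^{s-1/2}+O(\ve^2)$. \emph{We multiply Lebesgue measure on $\R^d$ by the constant that makes $d\nu:=U^{q+1}dX$ a probability measure.} Let $\EE(w,w')=((-\Delta)^sw,w')$ and $\EE(w)=\EE(w,w)$ on $\dot H^s(\R^d)$, let $\|\cdot\|_{-s}$ be the dual norm, and let $\bar q=(q+1)/q$. Lieb's theorem \cite{Lieb} that $U$ is an extremal of the Sobolev inequality now reads
\begin{equation}\label{eq.sob}
\|w\|_{q+1}^2\le\EE(w),\qquad\|h\|_{-s}\le\|h\|_{\bar q}.
\end{equation}
Inverse stereographic projection of $X/\ell$ carries $\nu$ to the uniform measure on $\mathbb S^d$. If $Y$ is a spherical harmonic of degree $l$, then (see \cite{Beckner})
\begin{equation}\label{eq.spec}
(-\Delta)^s(UY)=E_lU^qY,\qquad E_l=\prod_{j=0}^{l-1}\frac{d+2s+2j}{d-2s+2j}.
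\end{equation}
The harmonics of degree one that are invariant under rotations of $X'$ are spanned by
\[
Y_0:=\frac1\ve\,\frac{|X|^2-\ell^2}{|X|^2+\ell^2},\qquad Y_1:=\frac1\ve\,\frac{2\ell X_1}{|X|^2+\ell^2}.
\]
They are orthogonal in $L^2(\nu)$, and $\int Y_i^2\,d\nu=\ell/(d+1)$, $\int Y_i^4\,d\nu\le1$. Finally, the equation for $U$ gives the ground state representation
\begin{equation}\label{eq.gs}
\EE(U\phi)=\int\phi^2d\nu+\mathcal D(\phi),\qquad\mathcal D(\phi):=c\iint\frac{(\phi(X)-\phi(y))^2}{|X-y|^{d+2s}}\,U(X)U(y)\,dX\,dy,
\end{equation}
with a constant $c=c(d,s)>0$.

\section{The logarithmic equation and a zero of the Fourier transform}\label{sec3}

In this section $b\to\infty$, and constants do not depend on $b$ unless indicated. We set
\[
\theta:=\tfrac1{10},\qquad\lambda:=10b,\qquad\sigma=\sigma(x):=\lambda(|x|-\lambda),\qquad I:=\{x:\bigl||x|-\lambda\bigr|\le1\}.
\]

\begin{definition}
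A real function $h$ depending on $b$ \emph{has profile} $h_\infty\in L^1(\R)$ if $\|h-\lambda\,h_\infty\circ\sigma\|_1\to0$.
\end{definition}

In that case, uniformly in $\omega$,
\begin{equation}\label{eq.prof}
\widehat h(\lambda\omega)=2\operatorname{Re}\bigl(e^{-i\lambda^2\omega}\,\widehat h_\infty(\omega)\bigr)+o(1).
\end{equation}

\begin{lemma}\label{lm.lin}
Let $j\in\{0,1\}$, $e_j:=x^j\gamma$ and $\rho\in\{1,\jx\}$. There are $\delta,C>0$ such that the following holds whenever $0\le\eta\le\delta$ and $W$ is a continuous function with
\begin{equation}\label{eq.W}
|W-(x^2-1-2j)|\le\delta\ \text{ for }|x|\le1/\delta,\qquad W\ge5\ \text{ for }|x|\ge3 .
\end{equation}
\begin{enumerate}
\item[(i)] If $\rho h\in L^1$ and $a\in\R$, then the problem
\[
-f''+\eta Bf+Wf=h+ce_j,\qquad(f,e_j)=a
\]
has a unique solution $(f,c)\in W^{2,1}(\R)\times\R$, and
\[
|c|+\|\rho(|f|+|f'|+|f''|)\|_1\le C(\|\rho h\|_1+|a|).
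\]
\item[(ii)] Suppose that $\eta\to0$, $a=0$, $W=(1+o(1))\lambda^2$ uniformly on $I$, and $h$ has a profile. Then $\|f\|_1\to0$ and $(\lambda^2+\xi^2)\widehat f(\xi)=\widehat h(\xi)+o(1)$ uniformly for $|\xi|\ge\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $[f]:=\|\rho((1+|W|)|f|+|f'|+|f''|)\|_1$. By \eqref{eq.B}, $\|\rho Bf\|_1\le C[f]$. Let $[f]<\infty$. Since $\rho''\le\rho$, Kato's inequality gives $\int(W-1)\rho|f|\le\int\rho\,|{-f''}+Wf|$. We estimate $f''$ from the equation and $f'$ by interpolation. For small $\delta$ this yields
\[
[f]\le C\bigl(\|\rho h\|_1+|c|+\|f\|_{L^1(-3,3)}\bigr).
\]
If the asserted estimate failed for every $\delta$, there would be a sequence with $\delta\to0$, $\|\rho h\|_1+|a|\to0$ and $|c|+\|f\|_{L^1(-3,3)}=1$. Along a subsequence, $f$ converges locally uniformly. The limit is integrable and satisfies $-f''+(x^2-1-2j)f=ce_j$ and $(f,e_j)=0$. As $e_j$ spans the kernel of this Hermite operator, $c=0$ and $f=0$, a contradiction.

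The operator $-\partial^2+W+10\cdot\mathbf 1_{[-3,3]}$ has potential at least $5$. It maps $\{[f]<\infty\}$ onto $L^1(\rho\,dx)$ with a uniformly bounded inverse. Our operator differs from it by a small term and a compact one, so the problem has index zero, and existence follows from the estimate. Every solution in $W^{2,1}$ has $Wf\in L^1$, so uniqueness follows from the estimate with $\rho=1$.

(ii) Let $h_0$ be the restriction of $h$ to $\{||x|-\lambda|\le\frac12\}$. Then $\|h-h_0\|_1\to0$. Let $f_0$ be the convolution of $h_0$ with $e^{-\lambda|x|}/2\lambda$, multiplied by a cut-off function of fixed shape that is supported in $I$ and equals $1$ for $||x|-\lambda|\le\frac34$. Then $\lambda^2\|f_0\|_1+\|f_0''\|_1\le C$ and $-f_0''+\lambda^2f_0=h+o(1)$ in $L^1$. Hence $-f_0''+\eta Bf_0+Wf_0=h+o(1)$ in $L^1$, and (i) gives $\|f-f_0\|_{W^{2,1}}\to0$. Both assertions follow.
\end{proof}

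Let $H$ be the even Schwartz solution of
\begin{equation}\label{eq.H}
-H''+(x^2-3)H=-B\gamma .
\end{equation}
The functions $B\gamma$ form a bounded subset of the Schwartz class, and so do the functions $H$.

\begin{lemma}\label{lm.H}
We have $|\widehat H(\xi)|\le Ce^{-\xi^2/4}$. Moreover, uniformly for $|x|\ge4b$,
\[
H=(1+o(1))\bar H,\qquad H''=(b^2+o(x^2))H,\qquad\text{where}\quad\bar H(x):=\frac{\sqrt{2\pi}\,c_sb^{-s}e^{b^2/2-b|x|}}{(|x|-b)^{1+s}(x^2-b^2)} .
\]
\end{lemma}

\begin{proof}
The function $\widehat H$ solves $-\widehat H''+(\xi^2-3)\widehat H=-(1+\xi^2/b^2)^s\widehat\gamma$. Comparison with $Ce^{-\xi^2/4}$ on $\{|\xi|\ge3\}$ gives the first bound.

Let $x\ge2b$. We use \eqref{eq.B}, the asymptotics of $K_1$, and the identity $e^{-by}\gamma(x-y)=e^{b^2/2-bx}\gamma(y-x+b)$. They give
\begin{equation}\label{eq.Bg}
-B\gamma(x)=\int_1^\infty K(y)\gamma(x-y)\,dy+O\bigl(x^2\gamma(x-1)\bigr)=(1+o(1))(x^2-b^2)\bar H(x),
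\end{equation}
the error term being negligible relative to the integral. Since $\bar H''=(b^2+O(1))\bar H$, we get $(-\partial^2+x^2-3)\bar H=-(1+o(1))B\gamma$. The function $x\gamma$ solves the homogeneous equation, so the maximum principle on $(2b,\infty)$ yields
\[
|H-\bar H|\le o(1)\bar H+Cx\gamma(x)/\gamma(2b).
\]
For $x\ge4b$ we have $\gamma(x)/\gamma(2b)\le e^{b^2/2-bx}e^{-(x-b)^2/4}$, so the last term is $o(\bar H)$. The formula for $H''$ follows from \eqref{eq.H} and \eqref{eq.Bg}.
\end{proof}

From now on $\eta$ is tied to $b$, in such a way that $\gamma$ and $\eta\bar H$ meet at $x=\lambda$:
\begin{equation}\label{eq.eta}
\mu:=\gamma(\lambda)=e^{-50b^2},\qquad\eta:=\mu/\bar H(\lambda)=e^{-81b^2/2+O(\log b)} .
\end{equation}
For $x\ge4b$ we have $-(1+o(1))b\le(\log\bar H)'\le-b$. Hence Lemma~\ref{lm.H} gives, for large $b$:
\begin{enumerate}
\item[(a)] for fixed $\sigma$, $\gamma/\mu\to e^{-\sigma}$, $\eta H/\mu\to e^{-\theta\sigma}$, $\gamma''/(\lambda^2\gamma)\to1$ and $H''/(\lambda^2H)\to\theta^2$;
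\item[(b)] for $|x|\ge\lambda$, $H>0$ and $\gamma+\eta H\le C\mu e^{-\theta\sigma}$;
\item[(c)] for $4b\le|x|\le\lambda$, $\mu/2\le\eta H\le2\gamma$ and $\eta^2H^2/\gamma\le2\mu e^{\theta\sigma}$;
\item[(d)] for $|x|\le4b$, $\eta/\gamma\le e^{-32b^2}$ and $\eta^2/\gamma\le\mu e^{-22b^2}$.
\end{enumerate}

\begin{proposition}\label{prop.zero}
For all large $b$ there are even functions $v,z\in W^{2,1}(\R)$, with $v\in C_b^2(\R)$ and $v>0$, such that
\[
\HH v=0,\qquad\HH z+2\Lambda v=0,\qquad\text{where}\quad\HH:=-\partial^2+\eta B-1-2\log v,
\]
and there is $\xi_0>0$ such that
\[
\widehat v(\xi_0)=0\ne\widehat z(\xi_0).
\]
Moreover, $v\to\gamma$ in $W^{2,1}$, hence in $H^1$, and $v\ge(1-o(1))\gamma$ on $\R$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Construction of $v$.}
The function $\tilde v:=\gamma+\eta H$ is positive. By \eqref{eq.H},
\[
-\tilde v''+\eta B\tilde v=F(\tilde v)-S,\qquad S:=2\bigl[\tilde v\log(\tilde v/\gamma)-\eta H\bigr]-\eta^2BH .
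\]
The bracket is $O(\eta^2H^2/\gamma)$ for $|x|\le\lambda$ and $O(\mu(1+\sigma)^2e^{-\theta\sigma})$ for $|x|\ge\lambda$. By (a)--(d) and dominated convergence, $\|\jx S\|_1\le C\mu$, and $\lambda S/\mu$ has profile
\[
S_\infty(\sigma)=2\bigl(e^{-\sigma}+e^{-\theta\sigma}\bigr)\log\bigl(1+e^{(1-\theta)\sigma}\bigr)-2e^{-\theta\sigma}.
\]
The function $v=\tilde v+R$ solves $-v''+\eta Bv=F(v)$ if
\[
-R''+\eta BR+W_RR=S,\qquad W_R:=-3-2\int_0^1\log|\tilde v+\tau R|\,d\tau .
\]
Let $R\in C_0(\R)$ be even with $\|R\|_\infty\le\mu$. Then $W_R$ is continuous and satisfies \eqref{eq.W} with $j=1$. By \eqref{eq.log},
\[
-3-2\log(\tilde v+\mu)\le W_R\le C-2\log\tilde v .
\]
Thus $W_R=(1+o(1))\lambda^2$ on $I$, and $|W_R|\le C_b\jx$ on $\R$.

Let $f$ be given by Lemma~\ref{lm.lin}(i) with $W=W_R$, $h=S$ and $a=0$. By uniqueness, $f$ is even and $c=0$. Moreover,
\begin{equation}\label{eq.R}
\|f\|_\infty+\|f\|_{W^{2,1}}\le C\mu/\lambda,\qquad\|\jx(|f|+|f'|+|f''|)\|_1\le C\mu .
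\end{equation}
So the map $R\mapsto f$ sends our ball into a relatively compact subset of itself. It is continuous by Lemma~\ref{lm.lin}(i), because $R_n\to R$ implies $\|(W_{R_n}-W_R)f\|_1\to0$ by dominated convergence. Schauder's theorem provides a fixed point $R$, which satisfies \eqref{eq.R}. Since $F(v)$ is bounded and H\"older continuous, $v\in C_b^2$.

Lemma~\ref{lm.lin}(ii) gives $\|R\|_1=o(\mu/\lambda)$. By Lemma~\ref{lm.H}, the Fourier transform of $\tilde v$ is $O(\mu^2)$ for $\xi\ge2\lambda$. Hence, by Lemma~\ref{lm.lin}(ii) and \eqref{eq.prof}, locally uniformly in $\omega\ge2$,
\begin{equation}\label{eq.vhat}
\lambda^3\mu^{-1}(1+\omega^2)\,\widehat v(\lambda\omega)=2\operatorname{Re}\bigl(e^{-i\lambda^2\omega}\widehat S_\infty(\omega)\bigr)+o(1).
\end{equation}

\medskip\noindent\textbf{Step 2. A lower bound.}
Put $h=v-\gamma$. By (c), (d) and \eqref{eq.R}, $|h|=o(\gamma)$ for $|x|\le4b$, and $h>0$ for $4b\le|x|\le\lambda$. Suppose that the minimum of $h$ over $\{|x|\ge4b\}$ is negative. It is then attained at some $x_1>\lambda$. At that point $h''\ge0$. Also $F(v)>F(\gamma)$ there, since $F$ decreases near $0$. The equation $-h''+\eta Bv=F(v)-F(\gamma)$ thus gives $Bv(x_1)>0$. On the other hand, \eqref{eq.B} and \eqref{eq.Bg} give
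\[
Bh(x_1)\le\int_{|y|<4b}|h(y)|K(x_1-y)\,dy\le-\tfrac12B\gamma(x_1),
\]
so that $Bv(x_1)\le\frac12B\gamma(x_1)<0$. This contradiction shows that $v\ge\gamma$ for $|x|\ge4b$. Hence $v\ge(1-o(1))\gamma$ on $\R$.

\medskip\noindent\textbf{Step 3. Construction of $z$.}
The potential $-1-2\log v$ satisfies \eqref{eq.W} with $j=0$, and it equals $(1+o(1))\lambda^2$ on $I$. Put $\tilde z:=\frac12\tilde v''+\eta H$. Lemma~\ref{lm.lin}(i) gives an even $z$ with $\HH z=-2\Lambda v+c\gamma$ and $(z-\tilde z,\gamma)=0$. Pairing with $v$ shows that $c=0$.

Write $\HH=\HH_0+\eta B-2\log(v/\gamma)$ with $\HH_0=-\partial^2+x^2-1$. From \eqref{eq.H} and the identity $\HH_0f''=(\HH_0f)''-4\Lambda f$ we obtain
\[
\HH(z-\tilde z)=T:=\bigl[2\tilde z\log(v/\gamma)-\eta(x^2-1)H\bigr]-2\Lambda R-\eta^2B\bigl(\tfrac12H''+H\bigr).
\]
The last two terms are $O(\mu)$ in $L^1$. For $|x|\ge\lambda$ we have $\gamma\le v\le C\mu$, so the bracket is $O(\lambda^2\mu(1+\sigma)^4e^{-\theta\sigma})$. For $|x|\le\lambda$ we use
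\[
2\tilde z=(x^2-1)\gamma+\eta(H''+2H),\qquad\log\frac v\gamma=\frac{\eta H}\gamma+O\Bigl(\frac{\eta^2H^2}{\gamma^2}+\frac{|R|}\gamma\Bigr).
\]
By (c) and (d), the bracket is then at most $C\lambda^2(\mu e^{\theta\sigma}+\mu e^{-22b^2}+|R|)$ in modulus. Recall that $\|R\|_1=o(\mu/\lambda)$ and $\|R\|_\infty=o(\mu)$. It now follows from (a) that $T/(\lambda\mu)$ has profile
\[
T_\infty(\sigma)=\bigl(e^{-\sigma}+\theta^2e^{-\theta\sigma}\bigr)\log\bigl(1+e^{(1-\theta)\sigma}\bigr)-e^{-\theta\sigma}
=-\tfrac\theta2S_\infty(\sigma)-\tfrac{1+\theta}2S_\infty'(\sigma).
\]
As in Step 1, we conclude that, locally uniformly in $\omega\ge2$,
\begin{equation}\label{eq.zhat}
\lambda\mu^{-1}(1+\omega^2)\,\widehat z(\lambda\omega)=-\operatorname{Re}\bigl((\theta+i(1+\theta)\omega)\,e^{-i\lambda^2\omega}\widehat S_\infty(\omega)\bigr)+o(1).
\end{equation}

\medskip\noindent\textbf{Step 4. Conclusion.}
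The function $S_\infty$ is positive and decays exponentially. So $\widehat S_\infty$ is analytic and not identically zero, and we may fix $\omega_0\ge2$ with $\widehat S_\infty(\omega_0)\ne0$. As $\omega$ runs through $[\omega_0,\omega_0+2\pi/\lambda^2]$, the number $\Phi=e^{-i\lambda^2\omega}\widehat S_\infty(\omega_0)$ goes once around a fixed circle centred at $0$. By \eqref{eq.vhat}, the real continuous function $\widehat v$ vanishes at some $\xi_0=\lambda\omega$ in this range, and there $\operatorname{Re}\Phi=o(1)$. At this point the right-hand side of \eqref{eq.zhat} has modulus $(1+\theta)\omega_0|\widehat S_\infty(\omega_0)|+o(1)$. Hence $\widehat z(\xi_0)\ne0$.
\end{proof}

\section{Non-symmetric perturbations of the logarithmic equation}\label{sec4}

In this section $b$ is large and fixed, and constants may depend on it. Let
\[
\varpi(x):=\jx^{-1-s}/\cosh(bx),\qquad\rho\in\{\varpi,\ \jx^{-1},\ 1\}.
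\]
Let $\YY_\rho$ be the Banach space of continuous $h$ with $\sup|h|/\rho<\infty$. Let $\XX_\rho$ be the space of $f\in C^2(\R)$ with $\jx f\in\YY_\rho$ and $f''\in\YY_\rho$. By interpolation, $|f'|\le C\jx^{-1/2}\rho\,\|f\|_{\XX_\rho}$. The embedding $\XX_\rho\subset\YY_\rho$ is compact.

The kernels of $B$ and $A_P$ are $O(|y|^{-1-2s})$ near $0$ and $O(\varpi(y))$ at infinity. For $A_P$ this holds because its symbol is analytic and of order $2s$ in the strip $|\operatorname{Im}\xi|\le3b/2$. Since $\varpi*\rho\le C\rho$, we have, for every $\delta>0$,
\begin{equation}\label{eq.interp}
\|Bf\|_{\YY_\rho}+\|A_Pf\|_{\YY_\rho}\le\delta\|f''\|_{\YY_\rho}+C_\delta\|f\|_{\YY_\rho}.
\end{equation}
Consequently $B,A_P:\XX_\rho\to\YY_\rho$ are compact.

\begin{lemma}\label{lm.fred}
We have $v\asymp\varpi/\jx$ and $v,v',z\in\XX_\varpi$. The operators $\HH$ and $\HH-2$, acting from $\XX_\rho$ to $\YY_\rho$, have kernels $\R v$ and $\R v'$ and ranges $v^\perp$ and $(v')^\perp$, respectively.
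\end{lemma}

\begin{proof}
The potential $W=-1-2\log v$ tends to infinity. By \eqref{eq.interp}, $(\HH-2)\varpi>0$ outside a bounded interval. The maximum principle then shows that every solution of $\HH f=0$ or $\HH f=2f$ in $C^2_b\cap C_0$ is $O(\varpi)$. In particular, $v\le C\varpi$.

Next let $\underline v=c\varpi/\jx$ with $c>0$ small, so that $\underline v\le v/2$ on $[-2,2]$. If $v-\underline v$ had a negative minimum at $x_1$, then $|x_1|>2$ and
\[
F(v(x_1))=(-v''+\eta Bv)(x_1)\le Cc\,\varpi(x_1)-\frac\eta2\int_{-1}^1v(y)K(x_1-y)\,dy\le(Cc-c')\varpi(x_1),
\]
where $c'>0$ does not depend on $c$. But $0<v(x_1)<\underline v(x_1)$ implies $F(v(x_1))\ge-Cc|\log c|\,\varpi(x_1)$. For small $c$ this is impossible, so $v\ge\underline v$.

It follows that $W\sim2b|x|$. For large $C_0$, the barrier $\rho/\jx$ shows that $-\partial^2+W+C_0:\XX_\rho\to\YY_\rho$ is an isomorphism. Therefore $\HH+c$ is Fredholm of index zero for every $c\in\R$. The quadratic form of $\HH+C_0$ is positive, so this operator is injective on $H^2(\R)\cap\YY_\varpi$, and it maps $\XX_\varpi$ onto $\YY_\varpi$. If $f$ and the distribution $\HH f$ lie in $\YY_\varpi$, then $f\in H^2(\R)$. Thus
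\begin{equation}\label{eq.reg}
f\in\YY_\varpi,\quad\HH f\in\YY_\varpi\quad\Longrightarrow\quad f\in\XX_\varpi .
\end{equation}
This applies to $v$, then to $v'$, which satisfies $\HH v'=2v'$, and to all elements of the two kernels. By Lemma~\ref{lm.lin}(i), each kernel has dimension at most one. The description of the ranges follows from the index and the symmetry of $\HH$. Finally, $\Lambda v\in\YY_\varpi\cap v^\perp$, so the equation for $z$ has a solution in $\XX_\varpi$. By Lemma~\ref{lm.lin}(i), it differs from $z$ by a multiple of $v$.
\end{proof}

In particular, $z/v$ is bounded. Adding a multiple of $v$ to $z$ does not change $\widehat z(\xi_0)$, so we may assume that $(z,\gamma)=0$. We now consider the system
\begin{equation}\label{eq.sys}
\HH_Pv_P=0,\qquad\HH_Pz_P+2\Lambda v_P=\kappa\gamma,\qquad(v_P,x\gamma)=0,
\end{equation}
for a positive function $v_P$, a function $z_P$ and a number $\kappa$, where
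\[
\HH_P:=-\partial^2+\eta B+A_P-1-2\log v_P .
\]

\begin{proposition}\label{prop.sign}
There is $n\ge3$ with the following property. For every $\delta>0$ there are odd polynomials $P_\pm$, with $\deg P_\pm\le n$ and $|P_\pm|\le\delta$, for which \eqref{eq.sys} has solutions $(v_\pm,z_\pm,\kappa_\pm)$ with
\[
\kappa_-<0<\kappa_+ .
\]
The functions $v_\pm,z_\pm$ are Schwartz functions, $(|v_\pm'|+|z_\pm|)/v_\pm$ is bounded, $|v_\pm-v|\le\delta v$, and $\|v_\pm-v\|_{H^1}\le\delta$.
\end{proposition}

\begin{proof}
\textbf{Step 1. A branch of solutions.}
Fix an odd polynomial $P$ with $(A_Pv,v')=0$. Since $v\asymp\varpi/\jx$, the map $f\mapsto F(v+f)$ is smooth from a neighbourhood of $0$ in $\XX_\varpi$ to $\YY_\varpi$. We have $(A_0v,v')>0$ by Plancherel's theorem, and $(v',x\gamma)\ne0$ because $v$ is close to $\gamma$. By Lemma~\ref{lm.fred}, the map $(f,\beta)\mapsto(\HH-2)f+\beta A_0v$ is therefore an isomorphism from $(\XX_\varpi\cap(x\gamma)^\perp)\times\R$ onto $\YY_\varpi$.

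The implicit function theorem gives a smooth curve $(v_\tau,\beta(\tau))$ through $(v,0)$ that solves the first and third equations of \eqref{eq.sys} for the polynomial $\tau P+\beta(\tau)P_0$. We have $\beta'(0)=0$. The function $\phi:=\partial_\tau v_\tau|_{\tau=0}$ is odd and satisfies
\[
(\HH-2)\phi=-A_Pv,\qquad(\phi,x\gamma)=0 .
\]

Denote the corresponding operator by $\HH_\tau$. For small $\tau$, the operator $\HH_\tau+C_0$ is still an isomorphism with a positive form, so \eqref{eq.reg} holds for $\HH_\tau$. The identity $v_\tau'=(C_0+2)(\HH_\tau+C_0)^{-1}v_\tau'$ shows that $v'_\tau$ is smooth in $\tau$ with values in $\XX_\varpi$. Hence $\Lambda v_\tau$ is smooth with values in $\YY_\varpi$. Since $(v,\gamma)>0$, the second equation of \eqref{eq.sys} has a unique solution $(z_\tau,\kappa_\tau)\in\XX_\varpi\times\R$ with $(z_\tau,\gamma)=0$. It is smooth in $\tau$ and equals $(z,0)$ at $\tau=0$. Differentiating the equations in $x$ and applying \eqref{eq.reg} inductively, we find that all derivatives of $v_\tau$ and $z_\tau$ belong to $\XX_\varpi$.

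\medskip\noindent\textbf{Step 2. The expansion of $\kappa_\tau$.}
The reflection $x\mapsto-x$ commutes with $B$ and $\Lambda$, and it turns $A_P$ into its adjoint. Hence $(\Lambda v_\tau,\check v_\tau)=0$ and $\HH_\tau^*\check v_\tau=2\check v_\tau\log(\check v_\tau/v_\tau)$. Pairing the equation for $z_\tau$ with $\check v_\tau$, we obtain
\[
\kappa_\tau(\gamma,v_\tau)=2\int z_\tau\check v_\tau\log\frac{\check v_\tau}{v_\tau}=\int(z_\tau\check v_\tau-\check z_\tau v_\tau)\log\frac{\check v_\tau}{v_\tau}.
\]
Both factors in the last integral vanish at $\tau=0$, so $\kappa_\tau=O(\tau^2)$. It follows that $\dot z:=\partial_\tau z_\tau|_{\tau=0}$ is the odd solution of
\[
\HH\dot z=-A_Pz+2z\phi/v-2\Lambda\phi,
\]
and that
\begin{equation}\label{eq.kappa}
\kappa_\tau(\gamma,v)=-4\tau^2\,(\dot z-z\phi/v,\phi)+O(\tau^3).
\end{equation}

For an odd $h\in\YY_1$ with $(h,v')=0$, Lemma~\ref{lm.fred} provides unique odd functions $\phi_h\in\XX_1$ and $f_h\in\XX_{1/\jx}$ such that
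\[
(\HH-2)\phi_h=-h,\qquad(\phi_h,x\gamma)=0,\qquad\HH f_h=\phi_h .
\]
They satisfy $\jx|\phi_h|+\jx^{1/2}|\phi_h'|+\jx^2|f_h|\le C\|h\|_\infty$. Therefore
\[
Q(h,h_1):=-(h_1,f_h)+2(z\phi_h/v-\Lambda\phi_h,f_h)-(z\phi_h/v,\phi_h)
\]
is continuous in $(h,h_1)$ for the supremum norm. Since $\HH$ is symmetric, the scalar product on the right of \eqref{eq.kappa} equals $Q(A_Pv,A_Pz)$. It remains to show that this quantity takes both signs. We can then take $P_\pm$ on the two resulting branches, with $\tau$ small.

\medskip\noindent\textbf{Step 3. The form is indefinite.}
The definition of $A_P$ makes sense for every continuous odd function $P$ on $[-1,1]$. Let $\mathscr A$ be the class of multipliers so obtained. It contains all symbols $ia(\xi)$ with $a$ real, odd, continuous and compactly supported. The functions $\widehat v$ and $\widehat z$ decay rapidly. Hence $A_Pv$ and $A_Pz$ depend continuously on $P$, in the supremum norms. By the Weierstrass theorem, it is enough to find $A\in\mathscr A$ with $(Av,v')=0$ and with $Q(Av,Az)$ of a prescribed sign. Here and below, the constraint $(Av,v')=0$ is restored after each approximation by adding a small multiple of $A_0$.

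Choose an odd $f\in C_c^\infty(\R)$ with $\widehat f(\xi_0)\ne0$, and put $h=-(\HH-2)\HH f$. This is an odd function in $C_0(\R)$, orthogonal to $v'$. We have $f_h-f\in\R v'$ and $\widehat v(\xi_0)=0$, so $\widehat{f_h}(\xi_0)\ne0$. The function $\widehat v$ is analytic, so its zeros are isolated. It follows that $\{Av:A\in\mathscr A\}$ is dense among the odd functions in $C_0(\R)$. We may thus fix $A\in\mathscr A$ with
\[
(Av,v')=0,\qquad\int f_{Av}(x)\sin(\xi_0x)\,dx\ne0 .
\]

Let $A^{(j)}$ have symbol $i(a_j(\xi)-a_j(-\xi))$, where the $a_j$ are continuous probability densities whose supports shrink to $\xi_0$. Then $\|A^{(j)}v\|_\infty\to0$, because $\widehat v(\xi_0)=0$. On the other hand, $A^{(j)}z\to-\pi^{-1}\widehat z(\xi_0)\sin(\xi_0x)$ pointwise and boundedly. Both facts persist when we add $o(1)A_0$ to $A^{(j)}$ to restore the constraint. Hence, for every $r\in\R$,
\[
Q\bigl((A+rA^{(j)})v,(A+rA^{(j)})z\bigr)\longrightarrow Q(Av,Az)+\frac r\pi\,\widehat z(\xi_0)\int f_{Av}(x)\sin(\xi_0x)\,dx .
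\]
Since $\widehat z(\xi_0)\ne0$, the limit is a non-constant affine function of $r$, and so it takes both signs.
\end{proof}

\section{The critical equation in large dimensions}\label{sec5}

\subsection{Expansion of the operator}

We use the coordinates
\[
x=\frac{X_1}{\ve|X'|},\qquad t=\frac1\ve\log\frac{|X'|}\ell .
\]
For a function $f(x,t)$ we put $J_\alpha f:=(|X'|/\ell)^{-\ell-2\alpha}f$ and $J:=J_0$. Then $J_\alpha f=J(e^{-2\alpha\ve t}f)$ and $|Jf|^{q-1}Jf=J_s(|f|^{q-1}f)$. A change of variables gives a constant $\mathfrak c_d$ such that
\begin{equation}\label{eq.J}
(Jf,J_sh)=\mathfrak c_d\iint fh\,dx\,dt,\qquad\|J_sh\|_{\bar q}^{\bar q}=\mathfrak c_d\iint|h|^{\bar q}\,dx\,dt .
\end{equation}
Let $g(t):=e^{s-1/2}e^{-t^2/2}$, $\Omega:=1+x^2+t^2$ and $\Delta_\ve:=\cosh\ve t+\frac12\ve^2x^2e^{\ve t}$. We have
\[
U=Jf_U,\quad f_U=c_*\Delta_\ve^{-\ell},\qquad Y_0=\ve^{-1}\tanh\bigl(\ve t+\tfrac12\log(1+\ve^2x^2)\bigr),\qquad Y_1=x/\Delta_\ve .
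\]
Since $\Delta_\ve^2\ge1+\ve^2\max\{x^2,t^2\}$, we have $|Y_i|\le C\Omega$, and $f_U\le C_k\Omega^{-k}$ whenever $\ell\ge2k$. Taylor's formula on the set $\{\ve\Omega^2\le1\}$ then gives, on all of $\R^2$,
\begin{equation}\label{eq.fU}
|f_U-g\gamma|+|f_U^q-g\gamma|+|Y_0-t|+|Y_1-x|\le C\ve\Omega^3 .
\end{equation}
In particular, $\mathfrak c_d\to\|g\|_2^{-2}\|\gamma\|_2^{-2}$.

\begin{lemma}\label{lm.exp}
Let $f$ be a finite sum of functions $\phi(x)t^kg(t)$ with $\phi$ in the Schwartz class. Let $M$ be a fixed linear combination of $B$ and $A_P$, and put $D:=-\partial_x^2-\partial_t^2+2s-3$. Then, in the norm $\|\cdot\|_{-s}$, as $d\to\infty$,
\[
(-\Delta)^sJf=J_s\bigl[f+s\ve^2(D+2\ve\Lambda\partial_t)f\bigr]+O(\ve^4),\qquad\mathbf MJf=J_s[Mf]+O(\ve^2).
\]
\end{lemma}

\begin{proof}
Inside $J$, we write $O(\ve^j)$ for $\ve^jh$, where every seminorm $\sup\jx^ke^{k|t|}|\partial^\beta h|$ is bounded uniformly in $\ve$. By \eqref{eq.sob} and \eqref{eq.J}, such a term contributes $O(\ve^j)$ in the norm $\|\cdot\|_{-s}$.

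Writing the Laplacian in cylindrical coordinates, we find $-\Delta J_\alpha f=J_{\alpha+1}T_\alpha f$, where
\[
T_\alpha=\bigl(1+(s-\tfrac32)\ve^2\bigr)^2-\ve^2\partial_x^2-\ve^2\bigl(\partial_t-\ve\Lambda+\ve(s-1-2\alpha)\bigr)^2 .
\]
Hence, for $k=0,\dots,4$,
\[
(-\Delta)^kJf=J\Bigl[e^{-2k\ve t}\bigl(1+k\ve^2D+2k\ve^3(\Lambda+k-s)\partial_t\bigr)f+O(\ve^4)\Bigr].
\]
For all real $k\in[0,4]$, the expression in square brackets equals $\Pi(k)+O(\ve^4)$, where $\Pi$ is a polynomial in $k$ of degree at most three. So for $j\le4$ the function $(-\Delta-1)^jJf$ is, up to $O(\ve^4)$, the image under $J$ of the $j$-th forward difference of $\Pi$ at $0$. The fourth difference vanishes. We now use
\[
\Bigl|\varrho^s-\sum_{j=0}^3\binom sj(\varrho-1)^j\Bigr|\le C|\varrho-1|^4,\qquad\varrho\ge0,
\]
with $\varrho=|\zeta|^2$. By Plancherel's theorem and Newton's interpolation formula, $(-\Delta)^sJf=J\Pi(s)+O(\ve^4)$. This is the first expansion.

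For the second, put $\varrho=|\zeta'|^2$ and $\xi=\zeta_1/\ve$. For all $\varrho\ge0$, the symbol of $\mathbf M$ equals
\[
m(\xi)+(\varrho-1)\bigl(sm(\xi)-\tfrac12\xi m'(\xi)\bigr)+O\bigl((\varrho-1)^2(1+\xi^2)\bigr).
\]
The multiplier $\varrho-1$ sends $Jh$ to $J[-2\ve th+O(\ve^2)]$. A multiplier $a(\zeta_1/\ve)$ acts on $Jh$ as the multiplier $a(e^{-\ve t}\xi)$ acts on $h$ in the variable $x$. Thus the remainder contributes $O(\ve^2)$. Up to $O(\ve^2)$, the other two terms act on $f$ through the symbol
\[
m-\ve t\,\xi m'-2\ve t\bigl(sm-\tfrac12\xi m'\bigr)=(1-2s\ve t)\,m .
\]
Since $J_s=Je^{-2s\ve t}$, the proof is complete.
\end{proof}

\subsection{A reduction uniform in the dimension}

Let $\mathbb H$ be the space of functions in $\dot H^s(\R^d)$ that are invariant under rotations of $X'$, with the norm $\|w\|^2:=\EE(w)+\eta(\bB w,w)$. Put $Z_i:=UY_i$ and
\[
\mathbb E:=\{w\in\mathbb H:(w,U^qY_0)=(w,U^qY_1)=0\},\qquad\mathbb E_+:=\{w\in\mathbb E:(w,U^q)=0\}.
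\]
By \eqref{eq.symb},
\begin{equation}\label{eq.skew}
|(\bA_Pw,w')|\le|P|\,(\bB w,w)^{1/2}(\bB w',w')^{1/2}\le\eta^{-1}|P|\,\|w\|\,\|w'\| .
\end{equation}
The symbol of $\bB$ is at most $|\zeta|^{2s}(1+d\zeta_1^2/|\zeta|^2)$. The functions $\widehat U$, $\widehat Z_0$ and $\widehat Z_1/\zeta_1$ are radial, so integration over spheres gives
\begin{equation}\label{eq.BU}
(\bB U,U)+(\bB Z_0,Z_0)+(\bB Z_1,Z_1)\le C .
\end{equation}
We study the $C^1$ map $\FF_P:\mathbb H\to\mathbb H^*$ given by
\[
\FF_P(u):=\frac2{q-1}\bigl(-L_Pu-|u|^{q-1}u\bigr)=\frac2{q-1}\bigl((-\Delta)^su-|u|^{q-1}u\bigr)+\eta\bB u+\bA_Pu .
\]
In the next two lemmas all constants, and the lower bound on $d$, depend only on $s$.

\begin{lemma}\label{lm.gap}
There is $\delta_1>0$ such that, if $d$ is large, $\chi\ge1$ and $\|\chi-1\|_{L^{q+1}(\nu)}\le\delta_1$, then
\[
\EE(w)-q\int(\chi U)^{q-1}w^2\ge\frac{q-1}2\,\EE(w),\qquad w\in\mathbb E_+ .
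\]
\end{lemma}

\begin{proof}
Put $a=q-1$ and $\phi=w/U$, and assume that $\EE(w)=1$. For $N>1$ let $\phi_1=(-N)\vee\phi\wedge N$ and $\phi_2=\phi-\phi_1$. The function $\phi_2$ vanishes outside the set $\Sigma=\{|\phi|>N\}$, and $\nu(\Sigma)\le N^{-2}$. Since $\mathcal D(\phi)\ge\mathcal D(\phi_1)+\mathcal D(\phi_2)$, formula \eqref{eq.gs} gives
\[
1-\int\chi^a\phi^2d\nu\ge\mathcal D(\phi_1)+\Bigl[\EE(U\phi_2)-\int\chi^a\phi_2^2\,d\nu\Bigr]-\int(\chi^a-1)(\phi^2-\phi_2^2)\,d\nu .
\]
We estimate the three terms, starting from the last.

We have $\chi^a-1\le a(\chi-1)$ and $0\le\phi^2-\phi_2^2\le2N|\phi|$. So the last integral is at most $2aN\delta_1$.

Suppose that $N^{-2/3}+\delta_1\le e^{-20}$. Then $\|\chi\mathbf 1_\Sigma\|_{L^{q+1}(\nu)}\le e^{-20}$. By H\"older's inequality and \eqref{eq.sob}, the bracket is at least $(1-e^{-20a})\EE(U\phi_2)\ge18a\,\EE(U\phi_2)$ for large $d$.

Let $\Pi$ be the projection onto spherical harmonics of degree at most one. Then $\Pi\phi_1=-\Pi\phi_2$, and the bound $\int Y_i^4d\nu\le1$ gives $\EE(U\Pi\phi_2)\le C\nu(\Sigma)^{1/2}\le C/N$. Since $(1-1/E_2)/a\to2$, formula \eqref{eq.spec} yields $\mathcal D(\phi_1)\ge\frac95a\,(\EE(U\phi_1)-C/N)$.

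Finally, $1=\EE(w)\le\frac{11}{10}\EE(U\phi_1)+11\EE(U\phi_2)$. Altogether,
\[
1-\int\chi^a\phi^2d\nu\ge a\Bigl(\frac{18}{11}-\frac CN-2N\delta_1\Bigr)\ge\frac32a,
\]
if we choose first $N$ and then $\delta_1$. The assertion follows because $(1+a)(1-\frac32a)\le1-\frac a2$.
\end{proof}

\begin{lemma}\label{lm.red}
There are $\delta_2\in(0,1)$ and $C$ such that the following holds if $d$ is large, $\eta$ is small and $|P|\le\delta_2\eta$. Let $\mathcal B:=\{u\in\mathbb E:\|u-U\|\le\delta_2\}$.
\begin{enumerate}
\item[(i)] If $u_1,u_2\in\mathcal B$ and $\|\FF_P(u_1)\|_{\mathbb E^*}\le\delta_2$, then $\|u_1-u_2\|\le C\|\FF_P(u_1)-\FF_P(u_2)\|_{\mathbb E^*}$, and $\FF_P'(u_1):\mathbb E\to\mathbb E^*$ is invertible.
\item[(ii)] There is a unique $u_P\in\mathcal B$ such that $\FF_P(u_P)$ vanishes on $\mathbb E$. It depends continuously on $P$, and $\|u_P-U\|\le C\sqrt\eta<\delta_2$.
\end{enumerate}
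\end{lemma}

\begin{proof}
(i) Let $V:=q\int_0^1|u_1+\tau(u_2-u_1)|^{q-1}d\tau$ and $\chi:=\max\{1,|u_1|/U,|u_2|/U\}$. By \eqref{eq.log} and the inequality $y^{q-1}\ge1+(q-1)\log y$, we have, for $i=1,2$,
\begin{equation}\label{eq.V}
q|u_i|^{q-1}\Bigl(1-C(q-1)\min\Bigl\{1,\frac{|u_1-u_2|}{|u_i|}\Bigr\}\Bigr)\le V\le q(\chi U)^{q-1}.
\end{equation}
Moreover $\FF_P(u_1)-\FF_P(u_2)=(\mathcal T+\bA_P)(u_1-u_2)$, where
\[
\mathcal T:=\frac2{q-1}\bigl((-\Delta)^s-V\bigr)+\eta\bB
\]
is symmetric. By \eqref{eq.sob}, $\|\chi-1\|_{L^{q+1}(\nu)}\le2\delta_2$. Hence, for small $\delta_2$, Lemma~\ref{lm.gap} gives $(\mathcal Tw,w)\ge\|w\|^2$ on $\mathbb E_+$. On the other hand, by \eqref{eq.V},
\[
\begin{split}
(\mathcal Tu_1,u_1)&=(\FF_P(u_1),u_1)+\frac2{q-1}\int\bigl(|u_1|^{q-1}-V\bigr)u_1^2\\
&\le C\delta_2-2\int|u_1|^{q+1}+C\int|u_1|^q|u_1-u_2|\le-1 .
\end{split}
\]
Write $w\in\mathbb E$ as $ru_1+w_+$ with $w_+\in\mathbb E_+$, and put $w'=-ru_1+w_+$. Then
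\[
(\mathcal Tw,w')\ge r^2+\|w_+\|^2\ge c\|w\|\,\|w'\| .
\]
By \eqref{eq.skew}, both operators $\mathcal T\pm\bA_P:\mathbb E\to\mathbb E^*$ are bounded below by $c/2$ if $\delta_2$ is small. They are adjoint to each other, hence invertible. This proves the estimate, and the choice $u_2=u_1$ gives the invertibility of $\FF_P'(u_1)$.

(ii) By \eqref{eq.skew} and \eqref{eq.BU}, $\|\FF_P(U)\|_{\mathbb E^*}\le C\sqrt\eta$. Consider the set of $\tau\in[0,1]$ for which the equation $\FF_P(u)=(1-\tau)\FF_P(U)$ in $\mathbb E^*$ has a solution in $\mathcal B$. By (i), such a solution is unique, is Lipschitz continuous in $\tau$, and lies within $C\sqrt\eta$ of $U$. So the set is closed, and it is open by the inverse function theorem. It contains $0$, hence also $1$. Continuity in $P$ follows from (i).
\end{proof}

We define
\[
c_i(P):=(\FF_P(u_P),Z_i),\qquad\text{so that}\qquad\FF_P(u_P)=\frac{d+1}\ell\sum_{i=0}^1c_i(P)\,U^qY_i .
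\]

\subsection{The degree of the reduced map}

\begin{proposition}\label{prop.deg}
There are $b$, $\beta_0>0$, odd polynomials $P_\pm$ and $d_0$ with the following property. Let $\eta$ be given by \eqref{eq.eta}, let $\mathcal R:=[-1,1]\times[-\beta_0,\beta_0]$, and put
\[
P_{\alpha,\beta}:=\tfrac{1+\alpha}2P_++\tfrac{1-\alpha}2P_-+\beta P_0,\qquad(\alpha,\beta)\in\mathcal R .
\]
If $d\ge d_0$, then Lemmas~\ref{lm.levy} and \ref{lm.red} apply to every $P_{\alpha,\beta}$. The map $(\alpha,\beta)\mapsto(c_0,c_1)(P_{\alpha,\beta})$ does not vanish on $\partial\mathcal R$ and has Brouwer degree one.
\end{proposition}

\begin{proof}
We choose the parameters in the following order. First we take $b$ large, and we let $n$ be as in Proposition~\ref{prop.sign}. Next we fix $\beta_0$ with $2\beta_0|P_0|\le\min\{c_n,\delta_2\}\eta$. Then we take $P_\pm$ from Proposition~\ref{prop.sign}, with $\delta\le\eta$ much smaller than $\beta_0\eta$. Finally we let $d\to\infty$.

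Constants $C$ depend only on $s$. The symbols $O$ and $o$ refer to $d\to\infty$ with everything else fixed. By $o_b(1)$ we denote a quantity whose modulus has upper limit, as $d\to\infty$, at most a function of $b$ that tends to zero as $b\to\infty$. All estimates are uniform on $\mathcal R$.

\medskip\noindent\textbf{Step 1. Approximate solutions.}
Put
\[
\tilde u_\pm:=J\tilde f,\qquad\tilde f:=f_0+\ve f_1,\qquad f_0:=gv_\pm,\qquad f_1:=g'z_\pm+a_0g'v_\pm+a_1gv_\pm' .
\]
The function $f_0$ is orthogonal to $tg\gamma$ and to $xg\gamma$. The matrix of scalar products of $g'v_\pm$ and $gv_\pm'$ with these two functions is diagonal and invertible. By \eqref{eq.J} and \eqref{eq.fU}, we can therefore choose $a_0,a_1=O(1)$ so that $\tilde u_\pm\in\mathbb E$.

Since $f_1=O((1+|t|)f_0)$, we have
\[
\frac2{q-1}\bigl(|\tilde f|^{q-1}-1\bigr)\tilde f=2\tilde f\log f_0+2\ve f_1+O\bigl(\ve^2(\Omega f_0+|\tilde f|^{1/2})\bigr).
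\]
With $M=\eta B+A_{P_\pm}$, we also have
\[
D+M-2\log f_0=(-\partial_t^2+t^2-1)+\HH_{P_\pm}=:\mathcal K .
\]
The functions $g$ and $g'$ are eigenfunctions of $-\partial_t^2+t^2-1$, with eigenvalues $0$ and $2$. By \eqref{eq.sys} and the identity $\HH_{P_\pm}v'_\pm=2v'_\pm$,
\[
\mathcal Kf_0=0,\qquad(\mathcal K-2)f_1+2\Lambda\partial_tf_0=\kappa_\pm g'\gamma=-\kappa_\pm tg\gamma .
\]
Lemma~\ref{lm.exp} and \eqref{eq.fU} now give, in the norm $\|\cdot\|_{-s}$,
\begin{equation}\label{eq.res}
\FF_{P_\pm}(\tilde u_\pm)=-\ve\kappa_\pm U^qY_0+o(\ve).
\end{equation}

The same lemma shows that, as $d\to\infty$,
\[
\EE(\tilde u_\pm-U)\to\frac{\|v_\pm-\gamma\|_2^2}{\|\gamma\|_2^2},\quad(\bB\tilde u_\pm,\tilde u_\pm)\to\frac{(Bv_\pm,v_\pm)}{\|\gamma\|_2^2},\quad(\bA_0\tilde u_\pm,Z_1)\to\frac{(A_0v_\pm,x\gamma)}{\|\gamma\|_2^2},
\]
and that $\limsup\|\bA_0\tilde u_\pm\|_{-s}\le C\|A_0v_\pm\|_2$. As $b\to\infty$, we have $v_\pm\to\gamma$ in $H^1$, and hence $A_0v_\pm\to\gamma'$ in $L^2$. Therefore, for large $d$,
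\begin{equation}\label{eq.close}
\|\tilde u_\pm-U\|=o_b(1),\qquad(\bA_0\tilde u_\pm,Z_1)=-\tfrac12+o_b(1),\qquad\|\bA_0\tilde u_\pm\|_{-s}\le C .
\end{equation}

\medskip\noindent\textbf{Step 2. Comparison with $u_P$.}
Let $P=P_{\alpha,\beta}$ and $\tilde u=\tilde u_\pm$. We claim that
\begin{equation}\label{eq.ci}
|c_i(P)-(\FF_P(\tilde u),Z_i)|\le o_b(1)\,\|\FF_P(\tilde u)\|_{\mathbb E^*},\qquad i=0,1 .
\end{equation}
We use Lemma~\ref{lm.red} and the notation of its proof, with $u_1=u_P$ and $u_2=\tilde u$. The function $w=u_P-\tilde u$ satisfies $\|w\|\le C\|\FF_P(\tilde u)\|_{\mathbb E^*}$ and $\|w\|=o_b(1)$. Put $\Theta:=(q-V/U^{q-1})/(q-1)$. By \eqref{eq.spec}, \eqref{eq.skew} and \eqref{eq.BU}, the left-hand side of \eqref{eq.ci} equals
\[
\bigl|((\mathcal T+\bA_P)w,Z_i)\bigr|\le2\Bigl|\int\Theta\,Y_i\,\frac wU\,d\nu\Bigr|+C\sqrt\eta\,\|w\|\le C\bigl(\|\Theta\|_{L^4(\nu)}+\sqrt\eta\bigr)\|w\| .
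\]
By \eqref{eq.V},
\[
|\Theta|\le C(\chi-1)^{1/2}+C\min\Bigl\{1,\frac{|w|}{|\tilde u|}\Bigr\}+C\,\frac{\bigl(1-|\tilde f/f_U|^{q-1}\bigr)^+}{q-1}.
\]
The first two terms are $o_b(1)$ in $L^4(\nu)$, because $u_P/U-1$ and $\tilde u/U-1$ are $o_b(1)$ in $L^2(\nu)$.

The last fraction is $O(\Omega)$. Indeed, where $\ve(1+|t|)$ is below a small constant we have $\tilde f\ge g\gamma/4$, and the fraction is at most $\log^+(f_U/\tilde f)\le C\Omega$. Elsewhere it is at most $1/(2s\ve^2)=O(1+t^2)$. It converges pointwise to $\log^+(\gamma/v_\pm)$, which is uniformly small for large $b$ by Propositions~\ref{prop.zero} and \ref{prop.sign}. Since $\nu$ has density $\mathfrak c_df_U^{q+1}$ in the variables $(x,t)$, dominated convergence gives $\|\Theta\|_{L^4(\nu)}=o_b(1)$. This proves \eqref{eq.ci}.

\medskip\noindent\textbf{Step 3. Conclusion.}
By \eqref{eq.res} and \eqref{eq.skew},
\[
\bigl\|\FF_{P_{\alpha,\beta}}(\tilde u_\pm)+\ve\kappa_\pm U^qY_0-\beta\bA_0\tilde u_\pm\bigr\|_{\mathbb H^*}\le C|\alpha\mp1|\,\delta/\eta+o(\ve).
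\]
The functional $U^qY_0$ vanishes on $\mathbb E$ and on $Z_1$, and its value on $Z_0$ tends to $\frac12$. For large $b$ and $d$, estimates \eqref{eq.close} and \eqref{eq.ci} therefore give
\begin{align*}
|c_1+\tfrac12\beta|&\le\tfrac14|\beta|+C(1-|\alpha|)\,\delta/\eta+o(\ve)&&\text{on }\mathcal R,\\
|c_0+\tfrac12\ve\kappa_\pm|&\le C|\beta|+o(\ve)&&\text{for }\alpha=\pm1 .
\end{align*}
By the choice of $\delta$, we have $\beta c_1<0$ when $|\beta|=\beta_0$. If $\alpha=\pm1$ and $\beta c_1\ge0$, the first estimate forces $\beta=o(\ve)$. The second then gives $\alpha c_0<0$, because $\kappa_-<0<\kappa_+$. Thus $(c_0,c_1)$ is nowhere on $\partial\mathcal R$ a non-negative multiple of $(\alpha,\beta)$. The linear homotopy to $-\mathrm{Id}$ has no zeros on $\partial\mathcal R$, and the degree equals one.
\end{proof}

\section{Subcritical solutions}\label{sec6}

We fix the data of Proposition~\ref{prop.deg} and a dimension $d\ge d_0$. Enlarging $d_0$, we may assume that
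\begin{equation}\label{eq.range}
4s/d<q-1<6s/d,\qquad q<2 .
\end{equation}
Constants may now depend on $d$, and $P$ ranges over the polynomials $P_{\alpha,\beta}$. For $R\in\mathbb N\cup\{\infty\}$, let $G_{P,R}$ be the Green operator of $L_P$ in the ball $B_R$, where $B_\infty=\R^d$. It is the potential operator of the killed process and also the Lax--Milgram inverse of $-L_P$; see \cite[Section~2]{DK}. Its kernel, extended by zero, lies between $0$ and $C|X-y|^{2s-d}$.

By the Stein--Weiss inequality \cite{SW} and H\"older's inequality,
\begin{equation}\label{eq.SW}
\bigl\||X|^aG_{P,R}(Vw)\bigr\|_r\le C\|V\|_{d/2s}\,\bigl\||X|^aw\bigr\|_r\quad\text{if }a\ge0,\ r<\infty,\ a+\frac dr<d-2s .
\end{equation}

\begin{lemma}\label{lm.lift}
Let $u\in L^{q+1}$ satisfy $u=G_{P,R}(Vu+h)$, where $V\in L^{d/2s}$ and $|h|\le CU^q$. Then $|X|^au\in L^r$ for all $a,r$ as in \eqref{eq.SW}.
\end{lemma}

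\begin{proof}
Let $V_1$ be the restriction of $V$ to $\{|X|+|u|+|V|>N\}$. Then $u=G_{P,R}(V_1u)+h_1$ with $|h_1|\le C_NU$. For large $N$, the operator $w\mapsto G_{P,R}(V_1w)$ is a contraction both in $L^{q+1}$ and in the weighted space. Both spaces contain $h_1$, so the Neumann series for $u$ converges in both.
\end{proof}

\begin{theorem}\label{th.main}
For every $s\in(0,1)$ there is $d_0$ such that for every $d\ge d_0$ there is $\delta>0$ with the following property. Let
\[
\Bigl|p-\frac{d+2s}{d-2s}\Bigr|<\delta .
\]
\begin{enumerate}
\item[(i)] There are a regular strictly $2s$-stable operator $L$ and a function $u\in C^\infty(\R^d)$ such that
\[
-Lu=u^p\quad\text{in }\R^d,\qquad u(X)\asymp(1+|X|)^{2s-d}.
\]
The symbol of $-L$ satisfies $|\psi(\zeta)/|\zeta|^{2s}-1|\le C(s)d^{s-1}$.
\item[(ii)] There are regular operators $L_j$, whose symbols converge in $C^\infty(\mathbb S^{d-1})$ to that of a regular operator, and bounded functions $u_j$ such that
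\[
-L_ju_j=u_j^p,\quad u_j>0\quad\text{in }B_1,\qquad u_j=0\quad\text{in }\R^d\setminus B_1,\qquad\|u_j\|_\infty\to\infty .
\]
Here $u_j$ is a solution in the sense that it equals the Green potential of $u_j^p$ in $B_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. The functional setting.}
Let $\mathbb X$ be the space of functions in $L^2\cap L^3$ that are invariant under rotations of $X'$. For an invariant $V\in L^{d/2s}$, the operator $G_{P,R}V$ is bounded on $\mathbb X$ by \eqref{eq.SW}. We claim that it depends continuously on $(P,R,V)$ in the operator norm.

Continuity in $V$ is clear. For fixed $R$, the Lax--Milgram inverse depends continuously on $P$ as an operator from $L^{\bar q}$ to $L^{q+1}$. By interpolation, the same is true for the other Hardy--Littlewood--Sobolev exponents. Finally, Hunt's formula for the killed Green function gives
\[
0\le G_{P,\infty}(X,y)-G_{P,R}(X,y)\le C\max\{|X-y|,R\}^{2s-d},\qquad|y|\le R/2 .
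\]
This yields continuity at $R=\infty$, uniformly in $P$, for bounded compactly supported $V$. The general case follows by density. Truncating $V$ and the kernel, we also see that $G_{P,\infty}V$ is compact.

By \eqref{eq.range}, we have $2<(p-1)d/2s<3$ for $p$ near $q$. Hence $(u,p)\mapsto|u|^{p-1}$ is continuous with values in $L^{d/2s}$. It follows that $u\mapsto G_{P,R}(|u|^{p-1}u)$ is of class $C^1$ on $\mathbb X$, and that this map and its derivative are jointly continuous in $(u,p,P,R)$.

\medskip\noindent\textbf{Step 2. Changing the exponent.}
Consider the system
\begin{equation}\label{eq.final}
u=G_{P,R}\bigl(|u|^{p-1}u+\tilde c_0U^qY_0+\tilde c_1U^qY_1\bigr),\qquad(u,U^qY_0)=(u,U^qY_1)=0
\end{equation}
for $(u,\tilde c)\in\mathbb X\times\R^2$. For $(p,R)=(q,\infty)$ it is solved by $u_P$, with $\tilde c$ a fixed positive multiple of $(c_0,c_1)(P)$. Note that $u_P\in\mathbb X$ by Lemma~\ref{lm.lift}.

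The linearization at this solution is Fredholm of index zero. If $(w,\tilde c)$ lies in its kernel, then $w\in L^{q+1}$, and the equation shows that $w\in\mathbb E$ and that $\FF_P'(u_P)w$ vanishes on $\mathbb E$. By Lemma~\ref{lm.red}(i), $w=0$, and then $\tilde c=0$. So the implicit function theorem applies at every $P$.

For $(p,R)=(q,\infty)$, the resulting local branches are also continuous in $\mathbb H$. By Lemma~\ref{lm.red}(ii), they coincide with $u_P$. By the compactness of $\mathcal R$ and local uniqueness, the branches combine into one continuous family of solutions of \eqref{eq.final}. It is defined for $(\alpha,\beta)\in\mathcal R$, $|p-q|<\delta$ and $R_0\le R\le\infty$.

We decrease $\delta$ and increase $R_0$ whenever necessary. By Proposition~\ref{prop.deg} and the stability of the degree, for each such pair $(p,R)$ there is a point of $\mathcal R$ at which $\tilde c=0$. We obtain $P$ and $u$ such that
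\[
u=G_{P,R}(|u|^{p-1}u),\qquad\|u\|_{\mathbb X}\le C,\qquad\|u\|_{q+1}\ge c>0,
\]
with $c$ and $C$ independent of $R$.

\medskip\noindent\textbf{Step 3. Positivity.}
Let $w$ be the negative part of $u$. Then $w\le G_{P,\infty}(w^p)$. The symbol $\psi$ of $-L_P$ satisfies $\operatorname{Re}(1/\psi)\le|\zeta|^{-2s}$. Hence, by \eqref{eq.sob} and H\"older's inequality,
\[
\int w^{p+1}\le\bigl(w^p,G_{P,\infty}(w^p)\bigr)\le\|w^p\|_{\bar q}^2\le\|w^{p-1}\|_{d/2s}\int w^{p+1}.
\]
For the members of our family with $(p,R)=(q,\infty)$, we have $\|w^{q-1}\|_{d/2s}=\|w\|_{q+1}^{q-1}\le\delta_2^{q-1}<1$. By continuity, $\|w^{p-1}\|_{d/2s}<1$ on the whole family. So $w=0$. The Green function of a ball is strictly positive \cite[Appendix~C]{DK}, and hence $u>0$ in $B_R$.

We may assume that $p>d/(d-2s)$. Then Lemma~\ref{lm.lift} gives $u^p\in L^r$ for $1\le r<\infty$. In particular, $u$ is bounded.

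\medskip\noindent\textbf{Step 4. Proof of \rm(i).}
Take $R=\infty$. Since $u$ is positive, the usual bootstrap shows that it is smooth and solves the equation pointwise. The lower bound for $u$ follows from that for the Green function. For the upper bound, choose $r>pd/2s$ and $a\ge0$ with $a+d/r=d/p$. For $|X|\ge1$, we split the Green potential into the parts over the ball $B(X,|X|/2)$ and over its complement. H\"older's inequality and Lemma~\ref{lm.lift} give
\[
u(X)\le C|X|^{2s-p(a+d/r)}\bigl\||\cdot|^au\bigr\|_r^p+C|X|^{2s-d}\|u^p\|_1\le C|X|^{2s-d}.
\]
By \eqref{eq.symb} and \eqref{eq.LP}, $|\psi(\zeta)/|\zeta|^{2s}-1|\le C(s)\ve^{2-2s}\le C(s)d^{s-1}$.

\medskip\noindent\textbf{Step 5. Proof of \rm(ii).}
Take $R=j\ge R_0$, and let $L_j$ be the corresponding operator. The bounds $\|u\|_2\le C$ and $\|u\|_{q+1}\ge c$ show that $\|u\|_\infty$ is bounded away from zero, uniformly in $j$. By strict stability, $u_j(X):=j^{2s/(p-1)}u(jX)$ solves the Dirichlet problem for $L_j$ in $B_1$, and $\|u_j\|_\infty\to\infty$. Along a subsequence, the parameters $(\alpha,\beta)$ converge in $\mathcal R$, and so the symbols converge as asserted.
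\end{proof}

\begin{corollary}\label{cor.sing}
Let $d\ge d_0$ and $q-\delta<p<q$, and let $L$ be the operator of Theorem~\ref{th.main}(i). There is no constant $C$ such that every bounded positive function on $\R^d$ solving $-Lu=u^p$ in $B_1\setminus\{0\}$ satisfies $u(X)\le C|X|^{-2s/(p-1)}$ for $0<|X|<\frac12$.
\end{corollary}

\begin{proof}
Let $u$ be the entire solution and let $|X_0|=\frac14$. The functions $r^{2s/(p-1)}u(r(X-X_0))$ are solutions, and their values at $X_0$ tend to infinity with $r$.
\end{proof}

\appendix

\section{The L\'evy density}

\begin{proof}[Proof of Lemma~\ref{lm.levy}]
We first show that the kernel of $-(\eta\bB+\bA_P)$ is non-negative away from the origin. This property is invariant under linear changes of variables, so we may take $\tilde\zeta$ in \eqref{eq.symb} as the frequency variable. Let $c_{d,s}|y|^{-d-2s}$ be the L\'evy density of the fractional Laplacian, and put $\vartheta:=d\,y_1^2/|y|^2$. The kernel of $-\bB$ is
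\[
\tfrac12c_{d,s}\bigl(y_1^2/4+|y'|^2\bigr)^{-d/2-s}\ge\tfrac12c_{d,s}|y|^{-d-2s}e^{3\vartheta/8}.
\]
For $2a>-d$, the inverse Fourier transform of $|\zeta|^{2a}$ is given away from the origin by
\[
\frac{4^a\,\Gamma(d/2+a)}{\pi^{d/2}\,\Gamma(-a)}\,|y|^{-d-2a}.
\]
A monomial of $P$ of degree $j\le n$ corresponds to the symbol $i\zeta_1^j|\zeta|^{2s-j}$. For $a=s-j/2$, the above constant has modulus at most $C_nd^{-j/2}c_{d,s}$. Moreover,
\[
\bigl|\partial_1^j|y|^{j-d-2s}\bigr|\le C_n\sum_{0\le i\le j/2}d^{j-i}\Bigl|\frac{y_1}{|y|}\Bigr|^{j-2i}|y|^{-d-2s}\le C_nd^{j/2}(1+\vartheta)^{j/2}|y|^{-d-2s}.
\]
So the kernel of $\bA_P$ is bounded in modulus by $C_n|P|$ times the kernel of $-\bB$, with $C_n$ independent of $d$. We take $c_n=1/C_n$.

It follows that, away from the origin, the kernel of $L_P$ is $k(y/|y|)|y|^{-d-2s}$ with $k$ smooth and $k\ge c_{d,s}$. The symbol $\psi$ of $-L_P$ differs from the L\'evy--Khintchine exponent of this density by a polynomial. That polynomial vanishes at $0$, is $o(|\zeta|^2)$ at infinity and defines a real operator, so it is a drift term. Thus $L_P$ has the form \eqref{eq.L}. It is strictly stable because $\psi$ is homogeneous.

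The Green function is the inverse Fourier transform of $1/\psi$. It is therefore smooth away from $0$ and homogeneous of degree $2s-d$. Each transition density is the convolution of an isotropic stable density with a probability measure, so it is continuous and strictly positive. Hence the Green function is strictly positive, and it is comparable to $|X|^{2s-d}$.
\end{proof}

\end{document}
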